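\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title{\textbf{A unique Gibbs state for weakly coupled gauge theories with a finite group in three dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider lattice gauge theory on $\mathbb{Z}^{3}$ with an arbitrary finite gauge group, abelian or not. The model has a continuum of ground states containing an infinite flux line. We prove that at small positive temperature $T$ it nevertheless has exactly one Gibbs state; translation invariance is not assumed. For the Ising and Potts gauge theories we prove the same for every $T<T_{c}$. This is a case of a theorem valid in all dimensions: the loop $O(1)$, random current and $\mathbb{Z}_{q}$ flow models have a unique Gibbs state throughout their subcritical phase.
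\end{abstract}

\section{Introduction}

One of the first things to ask about an infinite lattice system is how many Gibbs states it has, that is, whether boundary conditions imposed far away can be felt at the origin. For the lattice gauge theories of Wegner and Wilson \cite{We,Wi} there is just one state at high temperature (strong coupling). At low temperature (weak coupling) and in more than two dimensions the question is open in general; see the survey \cite{Ch}.

When the gauge group is finite, the excitations are flux defects of codimension two. For finite abelian groups at low temperature, Borgs \cite{B} showed that there is only one \emph{translation-invariant} Gibbs state, and he constructed in four dimensions a further state, with a rigid flux sheet. For non-abelian groups the defects interact by linking. Expansions in terms of knots, and decay of correlations, were developed for them in \cite{SV,Ca,AC}. These works do not treat arbitrary boundary conditions.

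In three dimensions the defects are lines, and a boundary condition can force them across any box, however low the temperature. The situation resembles that of the planar Ising model, where Aizenman and Higuchi \cite{A,H} proved that no interface survives in infinite volume. That theorem was extended to other two-dimensional models, and made quantitative, in \cite{DS,CV,CDIV}. Lines in space, however, separate nothing. A box of side $N$ can receive of the order of $N^{2}$ of them, and they may branch, knot and link.

Here we settle the three-dimensional case. For every finite group the Gibbs state is unique at low temperature. For the Ising and Potts gauge theories it is unique at all temperatures below the transition. As far as we know, neither statement was available even for the group $\mathbb{Z}_{2}$. The second one follows from an Aizenman--Higuchi theorem for lines in $\mathbb{Z}^{d}$, for any $d\geq2$.

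The idea comes from the work of Abraham, Newman and Shlosman \cite{ANS} on the Ising model in a half-plane. There an interface is tied to the origin, and each direction in which it can escape gives a pure state. They use two devices. One is a surgery on long paths: the open contours created by a boundary condition are compared, by a Peierls transformation, with a shorter family having the same endpoints. The other is the boundedness of cross-ratios of partition functions of a long line. We use a surgery to show that, whatever the boundary condition, the lines it creates have total length $O(R)$ within distance $R$ of the origin. A cross-ratio bound then shows that the inner part of these lines can be displaced by one lattice unit at a bounded cost. Nothing ties our lines to the origin, so a pure state cannot be singular with respect to its translates, and therefore contains no infinite line.

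Some other ingredients are also borrowed. Deducing equality of pure states from a bounded cost is the method of \cite{BLP}, and a reduction to boundedly many lines is also a step in \cite{CV,CDIV}. Our knots are a variant of those of \cite{SV,Ca}, defined and counted by the multiscale method of \cite{FS}.

For $\mathbb{Z}_{2}$, uniqueness on the other side of the transition was recently obtained by Hansen and Klausen \cite{HK}; we do not use their result. We expect uniqueness for $\mathbb{Z}_{2}$ at $T_{c}$ as well, but have no proof. Our arguments say nothing about continuous gauge groups.

The model is defined in Section~\ref{definition}, and the low temperature results are stated in Section~\ref{theorems}. Section~\ref{zerotemp} introduces the surgery in the simple setting of ground states, and Section~\ref{lowtemp} contains the proofs for small $T>0$. The results for all $T<T_{c}$ are stated in Section~\ref{theorems2}, and the estimates behind them are proved in Section~\ref{belowcritical}.

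\section{Definition of the model}
\label{definition}

Let $G$ be a finite group with more than one element. A gauge field $U$ assigns to each oriented edge $xy$ of $\mathbb{Z}^{3}$ an element $U_{xy}\in G$, with $U_{yx}=U_{xy}^{-1}$. For a plaquette $p$ let $U_{p}$ be the product of these elements around $p$, with some fixed base point and orientation. The field is \emph{flat} at $p$ if $U_{p}=1$. We fix a weight $w:G\rightarrow(0,1]$ with
\[
w(1)=1,\qquad w(g)=w(g^{-1})=w(hgh^{-1}).
\]
The main example is the Wilson action at temperature $T=\beta^{-1}$,
\begin{equation}
w(g)=\exp\{-\beta\,\mathrm{Re}\,\mathrm{tr}\,(I-\pi(g))\},\label{wilson}
\end{equation}
where $\pi$ is a faithful unitary representation of $G$.

Let $B_{r}=[-r,r]^{d}$, where $d=3$ until Section~\ref{theorems2}. Distances are taken in the norm $|\cdot|=\Vert\cdot\Vert_{\infty}$, with plaquettes identified with their centers. A vertex, edge or plaquette is \emph{interior} to a lattice box $Q$ if it is contained in $Q$ but not in $\partial Q$. Given a field $\eta$, we denote by $\langle\cdot\rangle_{N}^{\eta}$ the probability measure on fields that agree with $\eta$ off the interior edges of $B_{N}$, with weight $\prod w(U_{p})$, the product being over the interior plaquettes. A \emph{Gibbs state} is a probability measure having these conditional distributions.

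Gibbs states are invariant under the gauge transformations $U_{xy}\mapsto g_{x}U_{xy}g_{y}^{-1}$. They are therefore determined by their values on gauge-invariant events depending on finitely many edges, which we call \emph{local events}. The translate of an event $E$ by $x$ is written $E+x$. Every Gibbs state is a mixture of pure (extremal) ones, and distinct pure states are mutually singular \cite[Chapter 7]{Ge}.

Constants $C,c>0$ may depend on the model, but never on the sizes of boxes or on boundary conditions. Constants $C_{0}$ are absolute. Their values may change from line to line.

\section{Main theorems for low temperature}
\label{theorems}

\begin{theorem}
\label{t1} There is an absolute constant $\varepsilon_{0}>0$ with the following property. If $G$ is a finite group and $w(g)\leq\varepsilon_{0}/|G|$ for all $g\neq1$, then the gauge theory on $\mathbb{Z}^{3}$ has exactly one Gibbs state.
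\end{theorem}

Limit points of finite volume states are Gibbs states, so by compactness Theorem~\ref{t1} has the following consequence.

\begin{theorem}
\label{t2} For the Wilson action (\ref{wilson}) with any finite group and any faithful representation, and for all sufficiently small $T>0$, the limit $\lim_{N\rightarrow\infty}\langle\cdot\rangle_{N}^{\eta_{N}}$ exists for every sequence of boundary conditions $\eta_{N}$ and does not depend on that sequence.
\end{theorem}

\section{Zero temperature case}
\label{zerotemp}

Assume that $w(g)<1$ for $g\neq1$. A ground state is a field whose energy $-\sum\log w(U_{p})$ cannot be lowered by changing finitely many edges. The analogue of Theorem~\ref{t1} for ground states is false. Let $g\neq1$ have the largest possible weight, and take a field with values in the powers of $g$ that carries flux $g$ along a monotone doubly infinite path of the dual lattice. The path crosses each lattice plane at most once. In a plane that it does cross, large loops have holonomy different from $1$, so this plane contains a non-flat plaquette after any finite modification. Hence each such path gives a ground state.

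What does hold at $T=0$, and will persist for $T>0$, is that there cannot be many long lines. The reason is the following surgery.

\begin{lemma}
\label{surgery} For each set $S$ of plaquettes of $\partial B_{r}$ there is a set $F(S)$ of interior plaquettes of $B_{r}$, all touching $\partial B_{r}$, such that
\[
|F(S)|\leq C_{0}\,r\sqrt{|S|}
\]
and every field on $\partial B_{r}$ that is flat off $S$ has an extension to $B_{r}$ that is flat off $S\cup F(S)$.
\end{lemma}

\begin{proof}
Let $n=|S|\geq1$. In the dual graph of the sphere $\partial B_{r}$ there is a tree $\tau$ containing $S$ with at most $C_{0}r\sqrt{n}$ edges: draw about $\sqrt{n}$ equally spaced rows on each face, connect the rows, and join each element of $S$ to the nearest row. For $n=0$ let $\tau$ be a single vertex.

Extend $\tau$ to a spanning tree $\hat{\tau}$ of the dual graph. The edges not crossed by $\hat{\tau}$ form a spanning tree of $\partial B_{r}$, and after a gauge transformation the field equals $1$ on them. A leaf of $\hat{\tau}$ outside $\tau$ is a flat plaquette with three edges equal to $1$, so its fourth edge equals $1$ too. Removing such leaves one by one, we find that the field equals $1$ except on the edges crossed by $\tau$. Extend it by $1$ to the interior and undo the gauge transformation. For $F(S)$ take the interior plaquettes having an edge crossed by $\tau$.
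\end{proof}

The same proof shows that a flat field on the boundary of any box is a gauge transform of the field $1$. We also need an elementary iteration.

\begin{lemma}
\label{iteration} Suppose that $V(R)\leq C_{1}R^{d}$ for all integers $R\geq1$, and that
\begin{equation}
V(R)\leq4^{-d-1}V(4R)+C_{2}R\qquad\text{for }R_{0}\leq R\leq N/8.\label{rec}
\end{equation}
Then $V(R)\leq(2C_{2}+1)R$ whenever $R\geq R_{0}$ and $N$ is large enough in terms of $R$, $d$ and $C_{1}$.
\end{lemma}

\begin{proof}
After $k$ iterations, $V(R)\leq4^{-k}C_{1}R^{d}+2C_{2}R$.
\end{proof}

Now let $V(R)$ be the number of non-flat interior plaquettes of $B_{R}$ in a ground state. For some $r\in[R,2R)$ the sphere $\partial B_{r}$ has at most $V(4R)/R$ non-flat plaquettes. Lemma~\ref{surgery} gives $V(R)\leq C\sqrt{RV(4R)}$, which implies (\ref{rec}). Thus $V(R)\leq CR$ in every ground state.

\section{Low temperature case}
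\label{lowtemp}

For $T>0$ small flux loops have positive density, and we must first separate them from the lines created by the boundary condition.

Let $\varepsilon=\varepsilon_{0}/|G|\leq1/2$ and write
\[
w(g)=(1-\varepsilon)\left(\mathbf{1}\{g=1\}+v(g)\right),\qquad\text{so that }0<v\leq2\varepsilon.
\]
Fix $\eta$, an integer $m\geq0$, and $N$ much larger than $m$. The \emph{anchor} $D$ consists of the plaquettes contained in $B_{m}$ and of all plaquettes of $\mathbb{Z}^{3}$ not contained in $B_{N-1}$. For a set $X$ of plaquettes disjoint from $D$, and an event $E$, put
\[
W(X;E)=\sum_{U\in E}\ \prod_{p\in D}w(U_{p})\prod_{p\in X}v(U_{p})\prod_{p\notin X\cup D}\mathbf{1}\{U_{p}=1\}.
\]
Here $U$ has boundary condition $\eta$ and $p$ runs over the interior plaquettes of $B_{N}$. We write $W(X)$ when there is no restriction $E$, and $Z=\sum_{X}W(X)$. The summands define a joint law $\mathbb{P}$ of $(U,X)$ whose first marginal is $\langle\cdot\rangle_{N}^{\eta}$.

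Let $\rho$ be a pseudometric on plaquettes that differs from the usual distance by at most $1$. It will be the usual distance except in the proof of Proposition~\ref{shift}, where we will also displace the central part of $D$ by one unit. Diameters refer to $\rho$. A finite nonempty set $Y$ is \emph{near} a plaquette $x$ if
\[
\rho(x,Y)\leq\diam Y+10,
\]
and it is \emph{clear of} a set $A$ if it is near no element of $A$. The latter property passes to nonempty subsets of $Y$ and to subsets of $A$. We use three derived notions.

\begin{itemize}
\item Two sets are \emph{separated} if one of them is clear of the other. In a pairwise separated family, a member of least diameter is clear of all the others.
\item A \emph{knot} is a finite nonempty set $Y$ with no nonempty proper subset $Y_{1}$ clear of $Y\setminus Y_{1}$.
\item An \emph{island} of $X$ is a nonempty subset $Y\subset X$ clear of $(X\setminus Y)\cup D$.
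\end{itemize}

\begin{lemma}
\label{factor} There are translation-invariant numbers $0<z(Y)\leq(2\varepsilon_{0})^{|Y|}$, not depending on $\rho$, $\eta$, $N$ or $m$, with the following property. Let $Y_{1},\dots,Y_{k}$ be pairwise separated and clear of $A\cup D$. Then
\begin{equation}
W(A\cup Y_{1}\cup\dots\cup Y_{k};E)=W(A;E)\prod_{i}z(Y_{i}),\label{erase}
\end{equation}
if $E$ is either the sure event or depends only on the edges of a box whose plaquettes all the $Y_{i}$ are clear of.
\end{lemma}

\begin{proof}
Let $Q$ be a box with $i(Q)$ interior vertices and let $Y$ be a set of interior plaquettes. Fix a field on $\partial Q$, and let $M$ be the number of its extensions that are flat at all interior plaquettes outside $Y$. Then
\begin{equation}
M=0\qquad\text{or}\qquad|G|^{i(Q)}\leq M\leq|G|^{i(Q)+|Y|}.\label{count}
\end{equation}
The lower bound holds because the gauge transformations at interior vertices act freely. For the upper bound, choose the values $U_{p}$, $p\in Y$, and the variable on the vertical edge below each interior vertex. The vertical plaquettes then determine the horizontal edges, layer by layer from the bottom, and finally the top layer of vertical edges.

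Given $Y$, let $Q(Y)$ be the smallest lattice box containing its plaquettes, enlarged by one unit on each side. If $Y$ is an island of $X$, no plaquette of $(X\setminus Y)\cup D$ lies in $Q(Y)$. So the field is flat on $\partial Q(Y)$, and is a gauge transform of $1$ there. The sum over the interior edges of $Q(Y)$ of the factors of its interior plaquettes is thus a number depending only on $Y$. The corresponding sum for $X\setminus Y$ is $|G|^{i(Q(Y))}$. Let $z(Y)$ be the ratio of the two. The bound on $z$ follows from (\ref{count}). To get (\ref{erase}), remove the $Y_{i}$ in order of increasing diameter.
\end{proof}

\begin{lemma}
\label{decomp} Every $X$ is in exactly one way the union of a set $K$ without islands and a family of pairwise separated knots clear of $K\cup D$.
\end{lemma}

\begin{proof}
An island that is minimal under inclusion is a knot. Removing minimal islands for as long as possible gives a decomposition.

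If $K^{\prime}\subset X$ has no islands, it meets no island of $X$. In any decomposition the knots can be removed as islands, in order of increasing diameter, so $K^{\prime}\subset K$. Hence $K$ is the largest subset of $X$ without islands. Finally, a knot covered by pairwise separated sets lies in one of them, since otherwise the nonempty intersection of least diameter would be clear of the rest. So the knots are unique too.
\end{proof}

We call $K$ the \emph{skeleton}. Let $\Xi(A)$ be the sum of $\prod z(Y_{i})$ over all families of pairwise separated knots in $B_{N-1}$ that are clear of $A$. The two lemmas give, for $E$ depending on the edges of $B_{m}$,
\begin{equation}
\mathbb{P}(E,\text{ the skeleton is }K)=Z^{-1}\,W(K;E)\,\Xi(K\cup D).\label{law}
\end{equation}

To count knots and skeletons, put $s_{j}=10^{j+1}$ and fix nested partitions of space into cubes of side $s_{j}$, $j\geq0$. A \emph{$j$-companion} of $x$ is a plaquette $x^{\prime}$ with $s_{j}<\rho(x,x^{\prime})\leq4s_{j}$. Note that a set contained in the ball of radius $s_{j}$ about $x$ is clear of everything outside the ball of radius $4s_{j}$.

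\begin{lemma}
\label{entropy} Let $H$ have $h$ plaquettes. Suppose that, for each $j<J$, all but at most $b$ of them have a $j$-companion in $H$. Then $H$ is covered by at most $2^{-J}h+2b$ balls of radius $s_{J}$. If the cubes of side $s_{J}$ that meet $H$ are given, there are at most $e^{C_{0}(h+b(J+1))}$ possibilities for $H$.
\end{lemma}

\begin{proof}
Let $n_{j}$ be the largest size of a subset of $H$ with all mutual distances greater than $s_{j}$. Take such a subset for $j+1$, and add a $j$-companion to each of its elements that has one. All mutual distances are then greater than $s_{j}$. So $n_{j}\geq2(n_{j+1}-b)$, and $n_{j}\leq2^{-j}h+2b$ for $j\leq J$. By maximality $H$ is covered by $n_{j}$ balls of radius $s_{j}$, and it meets at most $64n_{j}$ cubes of side $s_{j}$. Given these cubes, there are at most $e^{C_{0}n_{j}}$ choices for those of the next smaller size, or for $H$ itself if $j=0$.
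\end{proof}

For a knot $Y$, let $J$ be the least index with $\diam Y\leq2s_{J}$. For $j<J$ no ball of radius $s_{j}$ contains $Y$, so the lemma applies with $b=0$. It gives $2^{J}\leq|Y|$, and hence
\begin{equation}
\diam Y\leq20|Y|^{4}.\label{diam}
\end{equation}
It also shows that at most $C_{0}^{h}$ knots of size $h$ are near a given plaquette. For small $\varepsilon_{0}$ we therefore have, for every $x$,
\begin{equation}
\sum_{\text{knots }Y\text{ near }x}z(Y)\,e^{2|Y|}\leq1.\label{KP}
\end{equation}

Regard knots as polymers, compatible when they are separated. If two knots are incompatible, each is near an element of the other. So (\ref{KP}) gives the condition of Koteck\'{y} and Preiss \cite{KP}, with both of their size functions equal to $|Y|$. A \emph{cluster} $\mathcal{C}$ is a finite set of knots connected under incompatibility. It has size $\Vert\mathcal{C}\Vert=\sum_{Y\in\mathcal{C}}|Y|$, and it is near $x$ if one of its knots is. The theorem of \cite{KP} provides numbers $\Phi(\mathcal{C})$, depending only on the activities and incompatibilities within $\mathcal{C}$, such that
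\begin{equation}
\log\Xi(A)=\sum_{\substack{\mathcal{C}\text{ in }B_{N-1}\\ \text{near no }x\in A}}\Phi(\mathcal{C}),\qquad\sum_{\mathcal{C}\text{ near }x}|\Phi(\mathcal{C})|\,e^{\Vert\mathcal{C}\Vert}\leq1.\label{cluster}
\end{equation}
(For the second bound, add a polymer of size one and activity zero that is incompatible with the knots near $x$.) By (\ref{diam}), a cluster has diameter at most $50\Vert\mathcal{C}\Vert^{4}$.

Theorem~\ref{t1} will follow from three propositions. The first extends the result of Section~\ref{zerotemp}. Let $V(R)$ be the expected number of elements of $K$ interior to $B_{R}$.

\begin{proposition}
\label{growth} $V(R)\leq CR$ for all $R\geq R_{0}(m)$, all $N\geq N_{0}(m,R)$ and all boundary conditions.
\end{proposition}

\begin{proof}
Let $R$ be large in terms of $m$, and $R\leq r<2R\leq N/4$. Let $H$ be the part of $K$ interior to $B_{r}$, and $S$ the part lying in $\partial B_{r}$. Put $h=|H|$ and $n=|S|$. Let $b\geq n$ be the number of elements of $K$ within distance $r^{1/4}$ of $\partial B_{r}\cup\{0\}$.

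Let $J$ be the largest index with $s_{J}\leq r^{1/4}$. If $j<J$ and $x\in H$ is not one of the $b$ exceptional plaquettes, the ball of radius $4s_{j}$ about $x$ meets neither $D$ nor $\partial B_{r}$. Since $K$ has no islands, $x$ has a $j$-companion in $H$. By Lemma~\ref{entropy}, the number of possible $H$ for given $h$ and $b$ is at most
\[
(C_{0}r^{3})^{64(2^{-J}h+2b)}\,e^{C_{0}(h+b(J+1))}\leq e^{C_{0}(h+b\log r)},
\]
because $2^{-J}\log r$ is bounded. The number of possible $S$ is at most $(24r^{2})^{n}$.

We now define the Peierls transformation. Let $F=F(S)$ be as in Lemma~\ref{surgery}, and let $\mathcal{Y}$ be the family of knots of $X$ that are not clear of $F$. Obtain $X^{\prime}$ from $X$ by deleting $H$ and the knots of $\mathcal{Y}$, and adding $F$. Fix the field off the interior edges of $B_{r}$, and apply (\ref{count}) to the sum over these edges. We use the upper bound for $K$, and the lower bound, with Lemma~\ref{surgery}, for $(K\setminus H)\cup F$. This gives
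\[
W(K)\leq(2\varepsilon_{0})^{h}e^{C(|F|+m^{3})}\,W((K\setminus H)\cup F),
\]
and then, by (\ref{erase}),
\[
W(X)\leq(2\varepsilon_{0})^{h}e^{C(|F|+m^{3})}\,W(X^{\prime})\prod_{Y\in\mathcal{Y}}z(Y).
\]
The set $X$ is determined by $X^{\prime}$, $S$, $H$ and $\mathcal{Y}$. By (\ref{KP}), the sum of the last product over all $\mathcal{Y}$ is at most $e^{|F|}$. So, if $\varepsilon_{0}$ is below an absolute constant, each triple of values $(h,b,n)$ has probability at most $e^{-2h+\Lambda}$, where
\[
\Lambda=C(b\log r+r\sqrt{n}+m^{3}).
\]
Hence $\mathbb{E}e^{h-\Lambda}\leq Cr^{6}$, and Jensen's inequality yields
\[
V(R)\leq\mathbb{E}h\leq C\left((1+\mathbb{E}b)\log r+r\sqrt{\mathbb{E}n}+m^{3}\right).
\]
Averaged over $r\in[R,2R)$, $\mathbb{E}n$ is at most $V(4R)/R$, and $\mathbb{E}b$ is at most $CR^{-3/4}V(4R)+CR^{3/4}$. Thus, for $R\geq R_{0}(m)$,
\[
V(R)\leq R^{-1/2}V(4R)+C\sqrt{RV(4R)}+R.
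\]
This implies (\ref{rec}), and Lemma~\ref{iteration} finishes the proof.
\end{proof}

The second proposition displaces the inner part of the skeleton. It is essential that $c$ does not depend on $m$.

\begin{proposition}
\label{shift} Let $e$ be a unit lattice vector and $E$ a local event depending on the edges of $B_{m}$. For $N\geq N_{0}(m)$ and all boundary conditions,
\[
\langle E-e\rangle_{N}^{\eta}\geq c\left(\langle E\rangle_{N}^{\eta}-\tfrac{1}{2}\right).
\]
\end{proposition}

\begin{proof}
Put
\begin{equation}
\Delta_{r}=\sum_{x\in K\cup D}\left(1+\dist(x,\partial B_{r})\right)^{-d-2}.\label{Delta}
\end{equation}
The average of $\mathbb{E}\Delta_{r}$ over $r\in[R,2R)$ is at most $C(V(4R)+m^{d})/R+C$. Take $R$ and then $N$ large. By Proposition~\ref{growth} we can fix an $r\in[R,2R)$ with $\mathbb{P}(\Delta_{r}\leq C)\geq1/2$, where $C$ does not depend on $m$. We consider only skeletons with $\Delta_{r}\leq C$. They have boundedly many plaquettes within distance $20$ of $\partial B_{r}$.

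\emph{The new field.} Let $U$ contribute to $W(K;E)$. Put
\[
U_{xy}^{\prime}=U_{x,x+e}\,U_{x+e,y+e}\,U_{y+e,y}
\]
for the edges contained in $B_{r}$, and $U^{\prime}=U$ elsewhere. In $B_{r}$ this is a gauge transform of the translate of $U$ by $-e$, so $U^{\prime}\in E-e$. Moreover, $U_{xy}^{\prime}=U_{xy}$ if $xy$ is parallel to $e$, or if $U$ is flat at the plaquette spanned by $xy$ and $e$.

Define $\theta p=p+e$ for plaquettes contained in $B_{r}$, and $\theta p=p$ for the others. Let $K_{0}$ be the part of $K$ within distance $2$ of $\partial B_{r}$, and set
\[
D^{\prime}=\theta^{-1}D,\qquad K^{\prime}=\theta^{-1}K\cup\{p:\dist(p,K_{0})\leq3\}.
\]
By the preceding remarks, $U^{\prime}$ is flat off $K^{\prime}\cup D^{\prime}$. The weights of $(U,K)$ and $(U^{\prime},K^{\prime})$ agree up to boundedly many factors $v$.

The map $(U,K)\mapsto(U^{\prime},K^{\prime})$ has bounded multiplicity. Indeed, $K^{\prime}$ determines the part of $K$ farther than $7$ from $\partial B_{r}$. Every other element of $K$ is within distance $1$ of one of the boundedly many elements of $K^{\prime}$ within distance $8$ of $\partial B_{r}$. Next, $U^{\prime}$ determines $U$ except on the face $x\cdot e=-r$ of $B_{r}$. On that face the two fields differ only at edges of plaquettes of $K_{0}$.

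\emph{The new skeleton.} Let $\rho^{\prime}(p,p^{\prime})=|\theta p-\theta p^{\prime}|$. We claim that $K^{\prime}$ has no islands with respect to $\rho^{\prime}$ and $D^{\prime}$. Call the elements of $\theta^{-1}x$ the representatives of $x\in K\cup D$. If there are none, then $x$ is contained in $B_{r}$ and $x-e$ is not, so $x\in K_{0}$. In that case take as representatives $x$ and $x-e$. They belong to $K^{\prime}$, and their images under $\theta$ are $x\pm e$.

Suppose that $Y$ is an island of $K^{\prime}$. The representatives of any $x$ are within $\rho^{\prime}$-distance $2$ of each other, and every element of $K^{\prime}$ is within $\rho^{\prime}$-distance $5$ of a representative of an element of $K$. So the set $Y_{0}$ of those $x\in K$ whose representatives lie in $Y$ is well defined and nonempty. Each $x$ is a convex combination of the images of its representatives, so the usual diameter of $Y_{0}$ is at most the $\rho^{\prime}$-diameter of $Y$. Also, any two plaquettes $x,x^{\prime}\in K\cup D$ have representatives at $\rho^{\prime}$-distance at most $\max(|x-x^{\prime}|,1)$. Hence $Y_{0}$ is an island of $K$, a contradiction.

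\emph{The cross-ratio.} Let $\Xi^{\prime}$ be defined with $\rho^{\prime}$. First, $\Xi^{\prime}(\varnothing)=\Xi(\varnothing)$. Indeed, by Lemmas~\ref{factor} and~\ref{decomp}, both equal the sum of $W(X)/W(\varnothing)$ over all $X$ in $B_{N-1}$, if $W$ is computed in a much larger box with $\eta\equiv1$ and $m=0$.

By (\ref{cluster}), $\log[\Xi(\varnothing)/\Xi(K\cup D)]$ is the sum of $\Phi(\mathcal{C})$ over the clusters near some element of $K\cup D$, and likewise with primes. Suppose that a cluster is farther than $100\Vert\mathcal{C}\Vert^{4}$ from $\partial B_{r}$. Then it lies, together with all plaquettes it is near, on one side of $\partial B_{r}$ and farther than $10$ from it. In that region $\theta$ is a translation or the identity, and it matches $K^{\prime}\cup D^{\prime}$ with $K\cup D$. So such clusters cancel between the two sums. Any remaining cluster near $x$ has $\dist(x,\partial B_{r})\leq200\Vert\mathcal{C}\Vert^{4}$. The second bound in (\ref{cluster}) now gives
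\[
\left\vert\log\Xi^{\prime}(K^{\prime}\cup D^{\prime})-\log\Xi(K\cup D)\right\vert\leq C\Delta_{r}\leq C.
\]

Finally, apply (\ref{law}) once with $\rho^{\prime},D^{\prime}$ and once with the usual distance and $D$. The normalization $Z$ is the same in both cases. Summing over $(U,K)$, we obtain $\langle E-e\rangle_{N}^{\eta}\geq c\,\mathbb{P}(E,\ \Delta_{r}\leq C)$.
\end{proof}

The third proposition says that far from the skeleton the boundary condition is forgotten.

\begin{proposition}
\label{vacuum} Let $m=0$. For each local event $E$ there is a number $\nu(E)$ such that $\mathbb{P}(E+x\mid K)\rightarrow\nu(E)$ as $\dist(x,K\cup D)\rightarrow\infty$, uniformly in $x$, $K$, $N$ and the boundary condition.
\end{proposition}

\begin{proof}
Let $L_{0}$ be the set of plaquettes of a cube of fixed size, centered at $x$, on which $E+x$ depends. Write $A=K\cup D$. Let $\mathcal{T}$ consist of the knots of $X$ that can be reached by a chain of distinct knots $Y_{1},Y_{2},\dots$ of $X$, with $Y_{1}$ near an element of $L_{0}$ and $Y_{i+1}$ near an element of $Y_{i}$. Let $L$ be the union of $L_{0}$ and these knots. All other knots of $X$ are clear of $L$.

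Given $K$, any prescribed knots are present with probability at most the product of their activities. By (\ref{KP}), $\sum_{Y\text{ near }y}|Y|z(Y)\leq1/2$ for every $y$. Summing over chains, we see that the expected total size of $\mathcal{T}$ is at most $|L_{0}|$. So, up to a uniformly small error, only finitely many values of $\mathcal{T}-x$ matter.

Fix one of them, and let $A$ be far from $x$. Its conditional probability is $\prod_{Y\in\mathcal{T}}z(Y)\cdot\Xi(A\cup L)/\Xi(A)$. By (\ref{cluster}) this converges uniformly to a limit depending only on $\mathcal{T}-x$. To compute $\mathbb{P}(E+x\mid X)$, erase the other knots by (\ref{erase}). What is left is flat on $\partial Q(L)$, and so a gauge transform of $1$ there. Hence $\mathbb{P}(E+x\mid X)$ also depends only on $\mathcal{T}-x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Gibbs states exist by compactness. Let $\mu$ be a pure one, and let $\mu^{\prime}(E)=\mu(E-e)$, which is also pure. Integrating Proposition~\ref{shift} over $\eta$ gives
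\[
\mu^{\prime}(E)\geq c\left(\mu(E)-\tfrac{1}{2}\right)
\]
for every local event $E$. Let $E_{m}$ be the set of configurations in $B_{m}$ that are more likely under $\mu$ than under $\mu^{\prime}$; it is gauge invariant. If $\mu\neq\mu^{\prime}$, the two are mutually singular, so $\mu(E_{m})\rightarrow1$ and $\mu^{\prime}(E_{m})\rightarrow0$. This is a contradiction. Hence $\mu$ is translation invariant.

Now fix a local event $E$ and $\delta>0$. By Proposition~\ref{vacuum} there is an $s$ such that
\[
|\langle E+x\rangle_{N}^{\eta}-\nu(E)|\leq\delta+\mathbb{P}\left(\dist(x,K\cup D)\leq s\right).
\]
Average over the lattice points $x\in B_{R}$, with $R$ and then $N$ large, and integrate over $\eta$. Proposition~\ref{growth} gives $|\mu(E)-\nu(E)|\leq\delta+Cs^{d}R^{1-d}$. So $\mu(E)=\nu(E)$ for every pure state $\mu$.
\end{proof}

\section{Main theorems valid for all $T<T_{c}$}
\label{theorems2}

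Let $d\geq2$ and $q\geq2$ be integers, and $0<t<1$. A \emph{flow} is an antisymmetric function $f$ from the oriented edges of $\mathbb{Z}^{d}$ to $\mathbb{Z}_{q}$. Its divergence at $x$ is $\sum_{y\sim x}f_{xy}$. A boundary condition is now a function $\eta$ from the vertices of $\partial B_{N}$ to $\mathbb{Z}_{q}$ with sum zero. The state $\langle\cdot\rangle_{N}^{\eta}$ lives on the flows on the edges of $B_{N}$ whose divergence is $\eta$ on $\partial B_{N}$ and zero inside. Each edge with $f\neq0$ has weight $t$. A Gibbs state of the \emph{flow model} is a measure on divergence-free flows on $\mathbb{Z}^{d}$ with these conditional distributions. For $q=2$ this is the loop $O(1)$ model.

Let $\mathsf{p}_{c}$ be the critical point of the random-cluster model on $\mathbb{Z}^{d}$ with cluster weight $q$. Define $\mathsf{p}$ and $t_{c}$ by
\[
t=\frac{\mathsf{p}}{\mathsf{p}+q(1-\mathsf{p})},\qquad t_{c}=\frac{\mathsf{p}_{c}}{\mathsf{p}_{c}+q(1-\mathsf{p}_{c})}.
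\]

\begin{theorem}
\label{t3} For all $d\geq2$, $q\geq2$ and $t<t_{c}$, the flow model has exactly one Gibbs state.
\end{theorem}

The Potts gauge theory has $G=\mathbb{Z}_{q}$ and $w(g)=e^{-1/T}$ for $g\neq0$; the case $q=2$ is the Ising gauge theory. On $\mathbb{Z}^{3}$ it is dual to the Potts model, and its transition temperature is given by $e^{-1/T_{c}}=t_{c}$.

\begin{theorem}
\label{t4} For every $q\geq2$ and $0<T<T_{c}$, the Potts gauge theory on $\mathbb{Z}^{3}$ has exactly one Gibbs state.
\end{theorem}

The endpoint cannot be included for all $q$, since for large $q$ the transition is of first order \cite{KS}. For $q=2$, Theorem~\ref{t3} also has consequences for the Ising model. Let $\langle\cdot\rangle_{\Lambda,\beta}$ be the zero-field Ising state with free boundary condition on a finite connected $\Lambda\subset\mathbb{Z}^{d}$, and let $\sigma_{A}=\prod_{x\in A}\sigma_{x}$. Recall that a sourceless random current assigns to each edge an integer $n\geq0$, with weight $\beta^{n}/n!$, so that the sum at each vertex is even.

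\begin{theorem}
\label{t5} Let $d\geq2$ and let $\beta>0$ be below the critical inverse temperature of the Ising model. Then the sourceless random current has exactly one Gibbs state. Moreover, for every finite set $A^{\prime}$ of even size,
\[
\lim_{N\rightarrow\infty}\ \sup_{\Lambda,A}\left\vert\frac{\langle\sigma_{A}\sigma_{A^{\prime}}\rangle_{\Lambda,\beta}}{\langle\sigma_{A}\rangle_{\Lambda,\beta}}-\langle\sigma_{A^{\prime}}\rangle_{\mathbb{Z}^{d},\beta}\right\vert=0,
\]
where $\Lambda$ contains the vertices of $B_{N}$ and $A\subset\Lambda\setminus B_{N}$ is any set of even size.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t3}--\ref{t5}]
In the next section we define a skeleton for the flow model and prove Propositions~\ref{growth}, \ref{shift} and~\ref{vacuum} for it, for all $t<t_{c}$. A local event is now any event depending on finitely many edges. The proof of Theorem~\ref{t1} used only these propositions and $d\geq2$, so it gives Theorem~\ref{t3}.

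For $G=\mathbb{Z}_{q}$ the plaquette variables form a divergence-free flow on the dual lattice, and every gauge-invariant local event is determined by this flow. Under addition of a finitely supported field, a Gibbs state changes by the ratio of the weights, which depends only on the flow. Every finitely supported divergence-free flow comes from a finitely supported field. So the law of the flow is a Gibbs state with $t=e^{-1/T}$, and Theorem~\ref{t4} follows.

In a Gibbs state of the random current, the parities form a Gibbs state of the flow model with $q=2$ and $t=\tanh\beta<t_{c}$. Given the parities, the values are independent with explicit laws. This proves the first part of Theorem~\ref{t5}. For the second, fix a finite set of edges $\gamma$ whose vertices of odd degree form $A^{\prime}$. By the high temperature expansion, the ratio of correlations is the expectation of $\prod_{xy\in\gamma}t^{1-2f_{xy}}$, with $f_{xy}\in\{0,1\}$, for the flow model on $\Lambda$ with divergence $\mathbf{1}_{A}$. This is a local function, and every limit point of these measures as $N\rightarrow\infty$ is the unique Gibbs state. The choice $A=\varnothing$ identifies the limit.
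\end{proof}

\section{Random-cluster estimates for all $T<T_{c}$}
\label{belowcritical}

Let $\phi_{\Gamma}$ be the random-cluster measure with parameters $\mathsf{p},q$ and free boundary condition on a finite subgraph $\Gamma$ of $\mathbb{Z}^{d}$. These measures increase stochastically with $\Gamma$, to a translation-invariant limit $\phi$. Given all other edges, an edge is open with probability between $t$ and $\mathsf{p}$; see \cite{Gr}. In place of the cluster expansion we use the sharpness of the transition \cite{DRT}, in the form proved in \cite{Hu}: for $\mathsf{p}<\mathsf{p}_{c}$ there is a $\lambda>0$ such that
\begin{equation}
\phi\left(e^{\lambda|\mathcal{O}|}\right)<\infty,\label{sharp}
\end{equation}
where $\mathcal{O}$ is the vertex set of the open cluster of the origin. In particular $\phi(x\leftrightarrow y)\leq Ce^{-c|x-y|}$.

Write the weight of an edge as $(1-t)\mathbf{1}\{f=0\}+t$ and expand the product. This gives a joint law $\mathbb{P}$ of a set $\omega$ of open edges of $B_{N}$ and a flow $f$ supported in $\omega$, with weight $(t/(1-t))^{|\omega|}$. A flow with the required divergence exists exactly when $\eta$ sums to zero on each open cluster. Call this event $\mathcal{F}$. When it occurs, the number of such flows is $q$ raised to the number of independent cycles of $\omega$. Hence $\omega$ has law $\phi_{B_{N}}(\cdot\mid\mathcal{F})$, and given $\omega$ the flow is uniform, independently on the different clusters.

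The anchor $D$ is now the set of vertices of $\partial B_{N}\cup B_{m}$. The skeleton $K\supset D$ is the set of vertices connected to $D$ in $\omega$. Let $\kappa$ be the graph formed by $K$ and its open edges, and let $\Xi(A)$ be the $\phi_{B_{N}}$-probability that all edges touching $A$ are closed. Summing over the clusters outside $K$, we get the analogue of (\ref{law}):
\begin{equation}
\mathbb{P}(\kappa,f|_{\kappa})=Z^{-1}\left(\frac{t}{1-t}\right)^{|\kappa|}\Xi(K).\label{law2}
\end{equation}
Here $|\kappa|$ is the number of edges, and $Z$ does not depend on the central part of the anchor. The formula holds for every subgraph $\kappa$ of $B_{N}$ that contains $D$ and has all its components meeting $D$, and for every flow on $\kappa$ with the required divergence.

\medskip
\begin{proof}[Proof of Proposition~\ref{growth} for flows]
Let $m<R\leq r<2R\leq N/4$. Reveal the clusters of $\partial B_{N}$ in the graph of edges not contained in $B_{r}$, together with the closed edges of this graph that touch them. Let $S\subset K$ be the set of vertices where these clusters meet $\partial B_{r}$, and $n=|S|$. Let $\Gamma$ be the graph of unrevealed edges; it contains all edges of $B_{r}$.

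The conditional law of $\omega$ on $\Gamma$ is obtained from $\phi_{\Gamma}$ by wiring some points of $S$ together and then conditioning on $\mathcal{F}$. The wiring changes probabilities by a factor of at most $q^{n}$. The event $\mathcal{F}$ holds as soon as all points of $S$ are connected. Cutting $B_{r}$ into about $n$ cubes, we find a tree in $B_{r}$ that joins them and has at most $Crn^{1-1/d}$ edges. Opening this tree is the surgery. It shows that $\mathcal{F}$ has probability at least $\exp(-Crn^{1-1/d})$.

The set $K\cap B_{r}$ is contained in the union of the clusters in $\Gamma$ of the vertices of $S\cup B_{m}$. Explore these one at a time under $\phi_{\Gamma}$. Given the earlier ones, the size of each new cluster is dominated by that of $\mathcal{O}$. So (\ref{sharp}) gives
\[
\mathbb{E}\left(e^{\lambda|K\cap B_{r}|}\mid\text{revealed edges}\right)\leq\exp\left\{C\left(n+(m+1)^{d}+rn^{1-1/d}\right)\right\}.
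\]
Note that $n\leq Crn^{1-1/d}$. Using Jensen's inequality and averaging over $r$, we obtain
\[
V(R)\leq CR^{1/d}\,V(4R)^{1-1/d}+C(m+1)^{d}.
\]
By Young's inequality this implies (\ref{rec}) for $R\geq(m+1)^{d}$, and Lemma~\ref{iteration} applies.
\end{proof}

The cross-ratio bound takes the following form.

\begin{lemma}
\label{cross} Let $A\subset B_{N-1}$ and $A^{\prime}\subset B_{N}$ be sets of vertices, with $A^{\prime}$ containing those of $\partial B_{N}$. Let $\xi(A)$ be the $\phi$-probability that all edges touching $A$ are closed. Then
\[
\left\vert\log\frac{\Xi(A\cup A^{\prime})}{\xi(A)\,\Xi(A^{\prime})}\right\vert\leq C\sum_{x\in A,\,y\in A^{\prime}}e^{-c|x-y|}.
\]
\end{lemma}

\begin{proof}
It suffices to prove this with $\xi$ computed from $\phi_{B_{M}}$, $M>N$, and let $M\rightarrow\infty$. Close the edges touching $A$ one at a time. Then $\xi(A)$ is a product of factors $\phi_{\Gamma}(a\text{ is closed})$, where $a$ is the current edge and $\Gamma$ is $B_{M}$ without the earlier ones. The ratio $\Xi(A\cup A^{\prime})/\Xi(A^{\prime})$ is the same product with $\Gamma$ replaced by $\Gamma^{\prime}$, the graph of those edges of $\Gamma$ that lie in $B_{N}$ and do not touch $A^{\prime}$. Absent edges count as closed.

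Under $\phi_{\Gamma}$, condition on the clusters of $A^{\prime}$. If they do not touch $a$, then $a$ is distributed as in the free measure on a subgraph of $\Gamma^{\prime}$. Therefore
\[
0\leq\phi_{\Gamma}(a\text{ is open})-\phi_{\Gamma^{\prime}}(a\text{ is open})\leq\phi(\text{an endpoint of }a\leftrightarrow A^{\prime}).
\]
All factors are at least $1-\mathsf{p}$, so the lemma follows from (\ref{sharp}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shift} for flows]
Define $\Delta_{r}$ by (\ref{Delta}). As before, choose $r$ so that $\mathbb{P}(\Delta_{r}\leq C)\geq1/2$, and consider a pair $(\kappa,f|_{\kappa})$ with $\Delta_{r}\leq C$ and $f\in E$.

Translate by $-e$ the part of $\kappa$ contained in $B_{r}$, together with the flow on it. Leave the other edges in place, adding the flows where two edges come to coincide. For each $x\in K\cap\partial B_{r}$ add the edge from $x$ to $x-e$, and send along it the divergence that the translated part had at $x$. This restores the original divergence everywhere. We obtain a graph $\kappa^{\prime}$ with a flow $f^{\prime}\in E-e$.

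Connections are preserved, so every component of $\kappa^{\prime}$ meets the anchor $\partial B_{N}\cup(B_{m}-e)$. Only boundedly many vertices of $K$ are within distance $5$ of $\partial B_{r}$. Hence the number of edges changes by a bounded amount, and the map has bounded multiplicity.

Put $A=K\cap B_{r}$ and $A^{\prime}=K\setminus B_{r-1}$. Then $K=A\cup A^{\prime}$, and the vertex set of $\kappa^{\prime}$ is $K^{\prime}=(A-e)\cup A^{\prime}$. Since $\xi(A-e)=\xi(A)$, Lemma~\ref{cross} gives
\[
|\log\Xi(K^{\prime})-\log\Xi(K)|\leq C\sum_{x\in A}e^{-c\,\dist(x,\partial B_{r})}\leq C\Delta_{r}\leq C.
\]
Summing (\ref{law2}), for the two anchors, we find $\langle E-e\rangle_{N}^{\eta}\geq c\,\mathbb{P}(E,\ \Delta_{r}\leq C)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vacuum} for flows]
Given $K$, the rest of $\omega$ has the free random-cluster law on $B_{N}\setminus K$. If $x\in B_{N}$ and $\dist(x,K)>s$, its restriction to $x+B_{s}$ lies stochastically between $\phi_{x+B_{s}}$ and $\phi$. Seen from $x$, it therefore converges locally to $\phi$ as $s\rightarrow\infty$, uniformly in everything else. The clusters of $\phi$ are finite, so the law of the clusters meeting the support of $E+x$ converges in total variation. On these clusters $f$ is a uniform divergence-free flow, and the proposition follows.
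\end{proof}

\end{document}
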